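\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Dimensions That Must Be Attained:\\
The Spectra of Lines in Every Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the set of effective dimensions of the points on any line in $\R^n$ contains a unit interval. This extends Lutz's dimension spectrum conjecture, which Stull proved in the plane, to every $n$. We also determine all possible spectra. For $1\le m<n$, a set is the spectrum of an $m$-dimensional affine subspace of $\R^n$ if and only if it is an analytic subset of $[0,n]$ that has a maximum $D\ge m$ and contains $[D-m,D]$. Moreover, every $m$-dimensional $C^\infty$ submanifold, of any codimension, has an interval of length $m$ in its spectrum. The main tool is a Remez inequality for Kolmogorov complexity. We derive it from the Kakeya maximal estimate, whose proof in all dimensions was announced in 2026 and which we use as a black box.
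\end{abstract}

\section{Introduction}\label{se:1}

A point $z$ of a Euclidean space $\R^n$ can always be located to within $2^{-r}$ by a description of about $nr$ bits, but many points have shorter descriptions. The {\em dimension} $\dim(z)$ is the lower asymptotic number of bits needed per bit of precision. It is $0$ if $z$ is computable and $n$ if $z$ is random. A particle moving along a curve $\Gamma$ meets points of various dimensions, and the set
\[\spec(\Gamma)=\{\dim(z)\mid z\in\Gamma\}\]
is the {\em dimension spectrum} of $\Gamma$.

Gu, Lutz, and Mayordomo \cite{GLM06,GLM11} asked which points the particle can reach when its motion is computable and has finite length. All these points have dimension at most $1$, and finer distinctions among them were found by Rettinger and Zheng \cite{RZ09} and McNicholl \cite{McN13}. Without computability, the question is hard even for straight motion. The coefficients of a line may hold arbitrary information, and different points of the line expose different parts of it at different precisions.

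Our main theorem says that, whatever this information is, the spectrum ends in a full interval. Let $\Gamma\subseteq\R^n$ be a line, in which case $m=1$. More generally, let $\Gamma$ be an {\em $m$-flat} (an $m$-dimensional affine subspace) or the graph of a polynomial map on $\R^m$. Then there is a number $D\in[m,n]$ with the following properties.
\begin{enumerate}
\item No point of $\Gamma$ has dimension greater than $D$.
\item Almost every point of $\Gamma$ has dimension exactly $D$.
\item Every value in $[D-m,D]$ {\em must be attained}, and the points attaining it are dense in $\Gamma$.
\item For $0\le s\le m$, the points of dimension exactly $D-m+s$ form a set of Hausdorff dimension at least $s$.
\end{enumerate}
The bound in property 4 is sharp, as the coordinate flats show.

The dimension of a point is the constructive dimension of J. Lutz \cite{Lutz03}, in the form given by Mayordomo \cite{May02} and by Lutz and Mayordomo \cite{LM08}. Their survey \cite{LM21} gives the background. In the early 2000s, Lutz conjectured that the spectrum of every line in the plane contains a unit interval. Turetsky \cite{Tur11} showed that it contains $1$. N. Lutz and Stull \cite{LS20,LS22} found the dimension of a typical point of a planar line and proved special cases of the conjecture, and Stull \cite{Stull22} proved the whole planar conjecture. Koul and Nandakumar \cite{KN26} recently took up Stull's question about polynomial graphs in the plane. They showed that such a spectrum has at least two elements, and that it contains a unit interval if the coefficient vector has dimension at most $1$.

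These planar proofs recover information about the line from one of its points, and they produce a formula for $D$. We do not compute $D$. Instead we compare the points of $\Gamma$ with one another. The classical Remez inequality says that a polynomial of bounded degree that is small on a sizable part of an interval is small on the whole interval. We prove that the complexity of the points of $\Gamma$ behaves in the same way, in every cube and at every precision.

This comparison rests on one deep result, the Kakeya maximal estimate (Theorem \ref{th:kakeya}). In all dimensions, that estimate is a consequence of the proof of Sogge's local smoothing conjecture announced by OpenAI in 2026 \cite{OAI26}; see \cite{BFK26,Kul26}. We have not checked that manuscript, and our theorems depend on it in general. For flats of codimension one or two, the earlier theorems of C\'ordoba \cite{Cor77} and of Wang and Zahl \cite{WZ25}, respectively, suffice.

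We prove two further theorems.
\begin{enumerate}[I.]
\item The main theorem is the only restriction on spectra, apart from definability. For $1\le m<n$, a set $S$ is the spectrum of an $m$-flat in $\R^n$ if and only if $S$ is analytic and $[D-m,D]\subseteq S\subseteq[0,D]$ for some $D\in[m,n]$.
\item The spectrum of every $m$-dimensional $C^\infty$ submanifold of $\R^n$ contains an open interval of length $m$. For a $C^k$ submanifold with $k\ge2$, it contains an open interval of length $m(1-1/k)$.
\end{enumerate}
Here are two consequences.
\begin{enumerate}
\item For each $n\ge2$, some line in $\R^n$ has spectrum $[0,n]$, some line has a Cantor set together with $[1,2]$ as its spectrum, and some line has a spectrum that is not a Borel set.
\item A particle that traverses a regular $C^\infty$ arc in any Euclidean space meets all the dimensions in an open interval of length $1$, whether or not its motion is computable.
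\end{enumerate}

\section{Complexity, Dimension, and Tubes}\label{se:2}

We first fix notation and state the results that we use.

Let $\K(p)$ be the prefix Kolmogorov complexity of $p\in\Q^n$. For $z\in\R^n$ and $r\in\N$, put
\[\K_r(z)=\min\{\K(p)\mid p\in\Q^n,\ |p-z|<2^{-r}\},\qquad
\dim(z)=\liminf_{r\to\infty}\frac{\K_r(z)}{r}.\]
The function $\dim$ is Borel and is unchanged by permutations of the coordinates. Relative to an oracle $A$ we write $\K^A$, $\K^A_r$, and $\dim^A$. The following facts are standard \cite{LV08,LL18}, and they hold relative to every oracle.
\begin{enumerate}[(K1)]
\item $\sum_p2^{-\K(p)}\le1$. Hence at most $2^h$ rational points have $\K(p)\le h$. These points can be enumerated, given an integer $h$.
\item If $|z-z'|=O(2^{-r})$, then $\K_r(z)=\K_r(z')+O(\log r)$. If also $z'\in2^{-r}\Z^n$, then $\K_r(z)=\K(z')+O(\log r)$. On a bounded set, $\K_r(z)\le nr+O(\log r)$.
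\item Suppose that a fixed algorithm, given $O(\log r)$ bits, enumerates at most $2^t$ rational points, where $t=O(r)$. Then each of these points has complexity at most $t+O(\log r)$.
\end{enumerate}

\begin{theorem}[point-to-set principle, J. Lutz and N. Lutz \cite{LL18}]\label{th:psp}
The Hausdorff dimension of every nonempty set $\Lambda\subseteq\R^m$ is
\[\dimH\Lambda=\min_{A\subseteq\N}\ \sup_{x\in\Lambda}\dim^A(x).\]
\end{theorem}

We write $|E|$ for the Lebesgue measure of a set $E$. A {\em dyadic cube} of {\em generation} $j\ge0$ is a set $Q=2^{-j}(a+[0,1)^m)$ with $a\in\Z^m$. Its {\em corner} is $2^{-j}a$, and we write $g(Q)=j$. The union of $Q$ and its neighbors of the same generation is $3Q$. The corner of the cube of generation $r$ containing $x$ is $[x]_r$.

Throughout the paper, $n=m+d$ with $m,d\ge1$. Given a $C^1$ function $f:\R^m\to\R^d$, we write
\[\gamma(x)=(x,f(x)),\qquad \Gamma_f=\gamma(\R^m),\qquad \kappa_r(x)=\K_r(\gamma([x]_r)).\]
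Thus $\kappa_r$ is constant on each dyadic cube of generation $r$. By (K2), on any bounded set,
\begin{equation}\label{eq:near}
|x-x'|=O(2^{-r})\implies \K_r(\gamma(x))=\kappa_r(x')+O(\log r).
\end{equation}
After a permutation of coordinates, every $m$-flat is $\Gamma_f$ for an affine $f$.

For a bounded set $E\subseteq\R^N$, let $E(\delta)$ be its open $\delta$-neighborhood, and let $\CN_\delta(E)$ be the least number of closed balls of radius $\delta$ that cover it. Then $|E(\delta)|$ is comparable to $\delta^N\CN_\delta(E)$, and taking the closure of $E$ does not change $\CN_\delta(E)$. A {\em $\delta$-tube} is the $\delta$-neighborhood of a unit segment. For a function $\varphi$ on $\R^N$ and a unit vector $e$, let $\varphi^*_\delta(e)$ be the supremum of the averages of $|\varphi|$ over the $\delta$-tubes parallel to $e$.

\begin{theorem}[Kakeya maximal estimate]\label{th:kakeya}
For all $N\ge2$ and $\epsilon>0$ there is a constant $C$ such that, for all $\delta\in(0,1)$ and $\varphi\in L^N(\R^N)$,
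\[\|\varphi^*_\delta\|_{L^N(S^{N-1})}\le C\delta^{-\epsilon}\|\varphi\|_{L^N(\R^N)}.\]
\end{theorem}

The case $N=2$ is due to C\'ordoba \cite{Cor77}. The general case follows from the local smoothing theorem of \cite{OAI26} by known implications; see \cite{Tao99,BFK26}. We use Theorem \ref{th:kakeya} only to prove Lemma \ref{lm:slopes}. For flats of codimension $d$, only the case $N=d+1$ is needed. When $N=3$, Lemma \ref{lm:slopes} also follows from \cite[Theorem 1.2]{WZ25}.

\section{An Interval of Dimensions That Must Be Attained}\label{se:3}

We state the main theorem, describe its proof informally, and then give the details.

\begin{theorem}[main theorem]\label{th:main}
For every polynomial map $f:\R^m\to\R^d$ there is a number $D\in[m,n]$ such that the following hold.
\begin{enumerate}
\item $\dim(\gamma(x))\le D$ for all $x\in\R^m$.
\item $\dim(\gamma(x))=D$ for almost all $x\in\R^m$.
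\item For each $s\in[0,m]$ and each nonempty open set $W\subseteq\R^m$, the set
\[\{x\in W\mid \dim(\gamma(x))=D-m+s\}\]
is nonempty and has Hausdorff dimension at least $s$.
\end{enumerate}
In particular, $[D-m,D]\subseteq\spec(\Gamma_f)\subseteq[0,D]$.
\end{theorem}

Suppose that we want a point of dimension exactly $c$, where $D-m\le c<D$. It is not enough to adjust the complexity at a single precision $r$. Once $r$ digits of $x$ are fixed, every continuation might suffer a deeper drop in complexity at, say, precision $2r$.

We therefore begin by deleting every $x$ at which $\kappa_r(x)\le cr$ for some large $r$. What remains has positive measure. A hole in the remainder fills a fixed fraction of some cube that still meets the remainder. The Remez inequality spreads the drop in complexity from the hole to this entire cube, with negligible loss. Thus some surviving points come very close to the level $c$ without crossing it, and we can repeat the argument among them. The scheme resembles the construction of real numbers with an exact order of approximation.

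We begin with three geometric lemmas. In them, $m,d,q\ge1$ and $M\ge1$ are fixed, while $\delta,\lambda\in(0,1)$ and the set $E$ vary. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the fixed parameters. We write $a\preceq b$ if, for every $\epsilon>0$, there is a $C$ depending only on $\epsilon$ and the fixed parameters such that
\[a\le C\lambda^{-C}\delta^{-\epsilon}\,b.\]
This relation is transitive, and its meaning is unchanged if $\lambda$ is replaced by a constant multiple of a fixed power of $\lambda$.

\begin{lemma}\label{lm:slopes}
Let $E\subseteq\R\times\R^d$ be compact. Let $V$ be the set of all $v\in\R^d$ with $|v|\le M$ for which some $w$ with $|w|\le M$ satisfies
\[|\{s\in[-1,1]\mid (s,w+sv)\in E\}|\ge\lambda.\]
Then $\CN_\delta(V)\preceq\delta\,\CN_\delta(E)$.
\end{lemma}
\begin{proof}
Let $v$ and $w$ be as stated, and let $|v'-v|<\delta$. The segment $\{(s,w+sv')\mid |s|\le1\}$ has bounded length, and it meets $E(\delta)$ in a set of length at least $\lambda$. Hence some unit segment on the same line meets $E(\delta)$ in a set of length $\gtrsim\lambda$. The $\delta$-tube $T$ around this unit segment satisfies $|T\cap E(2\delta)|\gtrsim\lambda|T|$.

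Let $\varphi$ be the indicator function of $E(2\delta)$. We have shown that $\varphi^*_\delta\gtrsim\lambda$ in the direction of $(1,v')$ for every $v'\in V(\delta)$. These directions have spherical measure $\gtrsim|V(\delta)|$. Theorem \ref{th:kakeya} with $N=d+1$, together with Chebyshev's inequality, gives $|V(\delta)|\preceq|E(2\delta)|$. That is, $\delta^d\CN_\delta(V)\preceq\delta^{d+1}\CN_\delta(E)$.
\end{proof}

The next lemma exchanges slopes and intercepts by a projective transformation, as in Tao's comparison of the Kakeya and Nikodym maximal functions \cite{Tao99}.

\begin{lemma}\label{lm:intercepts}
Let $E\subseteq\R\times\R^d$ be compact. Let $X$ be the set of all $y\in\R^d$ with $|y|\le M$ for which some $v$ with $|v|\le M$ satisfies
\[|\{t\in[-1,1]\mid (t,y+tv)\in E\}|\ge\lambda.\]
Then $\CN_\delta(X)\preceq\delta\,\CN_\delta(E)$.
\end{lemma}
\begin{proof}
Put $\tau=\lambda/4$ and $\Omega=\{(t,z)\mid \tau\le|t|\le1,\ |z|\le2M\}$. The map
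\[\Phi(t,z)=(\tau/t,\ \tau z/t)\]
has Lipschitz constant $\lesssim1/\lambda$ on each of the two convex halves of $\Omega$. Hence $E'=\Phi(E\cap\Omega)$ satisfies $\CN_\delta(E')\lesssim\lambda^{-(d+1)}\CN_\delta(E)$.

Let $y$ and $v$ be as stated. With $s=\tau/t$ we have
\[\Phi(t,y+tv)=(s,\ \tau v+sy),\]
so the image of the line has slope $y$. The times $t$ at which $(t,y+tv)\in E\cap\Omega$ have measure at least $\lambda/2$. Since $|ds/dt|\ge\tau$, the corresponding values $s\in[-1,1]$ have measure at least $\lambda^2/8$. Now apply Lemma \ref{lm:slopes} to $E'$.
\end{proof}

Let $\CP^m_q(M)$ be the set of polynomial maps $\R^m\to\R^d$ of degree at most $q$ whose coefficients, which are vectors in $\R^d$, have norm at most $M$. To pass from lines to polynomials, we replace each polynomial curve by a family of lines in a space of higher dimension. Liftings of curved Kakeya problems to linear ones were studied by Nadjimzadah \cite{Nad26}.

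\begin{lemma}\label{lm:poly}
Let $E\subseteq\R^m\times\R^d$ be compact. Let $X$ be the set of values $P(0)$, where $P\in\CP^m_q(M)$ and
\begin{equation}\label{eq:rich}
|\{x\in[-1,1]^m\mid (x,P(x))\in E\}|\ge\lambda.
\end{equation}
Then $\CN_\delta(X)\preceq\delta^m\CN_\delta(E)$.
\end{lemma}
\begin{proof}
First let $m=1$. If $q=1$, this is Lemma \ref{lm:intercepts}. In general, identify a polynomial $Z(s)=Z_0+Z_1s+\dots+Z_qs^q$ with the point $(Z_0,\dots,Z_q)\in\R^{d(q+1)}$, and put
\[\widetilde E=\{(t,Z)\in[-1,1]\times\CP^1_q(M+2)\mid (t,Z(t))\in E\}.\]
Here $Z_0=Z(t)-\sum_{i\ge1}Z_it^i$ is a Lipschitz function of the point $(t,Z(t))\in E$ and the bounded vectors $Z_1,\dots,Z_q$. Hence
\[\CN_\delta(\widetilde E)\lesssim\delta^{-dq}\CN_\delta(E).\]

Let $P$ satisfy \eqref{eq:rich}, and let $Y\in\CP^1_{q-1}(1)$ be arbitrary. For $|t|\le1$, define
\[Z^{t}(s)=P(s)+(s-t)Y(s).\]
The map $t\mapsto Z^t$ is affine, takes values in $\CP^1_q(M+2)$, and satisfies $Z^t(t)=P(t)$. Thus $(t,Z^t)\in\widetilde E$ for a set of $t$ of measure at least $\lambda$. By Lemma \ref{lm:intercepts}, applied in $\R\times\R^{d(q+1)}$, the set $\widetilde X$ of all the intercepts $Z^0=P+sY$ satisfies
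\[\CN_\delta(\widetilde X)\preceq\delta\,\CN_\delta(\widetilde E)\lesssim\delta^{1-dq}\CN_\delta(E).\]
As $Y$ varies, the constant coefficient of $P+sY$ remains $P(0)$, while the other coefficients fill a product of $q$ unit balls. Therefore $|\widetilde X(\delta)|\gtrsim|X(\delta)|$, that is, $\CN_\delta(\widetilde X)\gtrsim\delta^{-dq}\CN_\delta(X)$. This proves the case $m=1$.

For $m>1$ we use induction. Write $x=(t,x')$. Call $x'\in[-1,1]^{m-1}$ {\em good for} $P\in\CP^m_q(M)$ if
\[|\{t\in[-1,1]\mid (t,x',P(t,x'))\in E\}|\ge2^{-m}\lambda.\]
Let $E'$ be the set of all points $(x',P(0,x'))$ such that $x'$ is good for $P$.

Partition $\R^{m-1}$ into cubes $\Delta$ of side $\delta$. Let $E_\Delta$ be the closure of the set of $(t,y)$ such that $(t,x',y)\in E$ for some $x'\in\Delta$. Then $\sum_\Delta\CN_\delta(E_\Delta)\lesssim\CN_\delta(E)$. The curves $t\mapsto P(t,x')$ have bounded coefficients, so the case $m=1$ shows that the part of $E'$ over $\Delta$ has covering number $\preceq\delta\,\CN_\delta(E_\Delta)$. Summing over $\Delta$ gives $\CN_\delta(E')\preceq\delta\,\CN_\delta(E)$.

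If $P$ satisfies \eqref{eq:rich}, then by Fubini's theorem the points that are good for $P$ have measure at least $\lambda/4$. The induction hypothesis, applied to the polynomials $P(0,\cdot)$ and the closure of $E'$, gives $\CN_\delta(X)\preceq\delta^{m-1}\CN_\delta(E')$.
\end{proof}

We now turn this counting estimate into a statement about a single graph. The function $f$ need not be computable, because the algorithm in the proof searches through all polynomials and never consults $f$.

\begin{theorem}[Remez inequality for complexity]\label{th:remez}
Let $f:\R^m\to\R^d$ be $C^k$, where $k\ge2$. Let $U$ be a dyadic cube, and let $\epsilon>0$. There is an $\eta>0$ such that the following holds for all sufficiently large $r$.

Let $Q\subseteq U$ be a dyadic cube of generation $j$, where $r/k\le j\le r$, and suppose that
\begin{equation}\label{eq:hyp}
|\{x\in Q\mid\kappa_r(x)\le h\}|\ge2^{-\eta r}|Q|.
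\end{equation}
Then, for every integer $i$ with $j\le i\le r$ and every $x\in3Q\cap2^{-i}\Z^m$,
\begin{equation}\label{eq:remez}
\kappa_r(x)\le h-m(r-i)+\epsilon r.
\end{equation}
If $f$ is a polynomial, the condition $j\ge r/k$ may be omitted.
\end{theorem}

The case $i=r$ says that $\kappa_r\le h+\epsilon r$ throughout $3Q$. Smaller values of $i$ exhibit points of much lower complexity.

\begin{proof}
Let $q=k-1$, or let $q=\max\{1,\deg f\}$ if $f$ is a polynomial. Put
\[\delta=2^{-r},\qquad\lambda=2^{-\lceil\eta r\rceil-m-1},\]
where $\eta\le1$ will be chosen below. By (K2), we may assume that $h$ is an integer with $0\le h\le2nr$. Let $M$ and $L$ be large integers, depending only on $f$, $k$, and $U$. Let $\mathcal B$ be the union of the open balls of radius $L\delta$ centered at the points $p\in\Q^n$ with $\K(p)\le h$.

Let $\mathcal Y$ be the set of all pairs $(x,P(0))$ such that $x\in2^{-i}\Z^m$, the polynomial $P\in\CP^m_q(M)$ has coefficients in $\delta\Z^d$, and
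\begin{equation}\label{eq:test}
|\{u\in(-1,1)^m\mid (x+2^{1-j}u,\ P(u))\in\mathcal B\}|>\lambda.
\end{equation}
The set measured in \eqref{eq:test} is effectively open, so its measure is lower semicomputable. Hence $\mathcal Y$ can be enumerated from $r$, $i$, $j$, $h$, and $\lceil\eta r\rceil$, which together have $O(\log r)$ bits.

We next count $\mathcal Y$. For $x\in2^{-i}\Z^m$, let $H_x$ be the number of balls of $\mathcal B$ that meet $(x+2^{1-j}[-1,1]^m)\times\R^d$. Let $E_x$ be the closure of
\[\{(u,y)\in[-1,1]^m\times\R^d\mid (x+2^{1-j}u,\ y)\in\mathcal B\}.\]
Each of the $H_x$ balls contributes a set of width $O(2^j\delta)$ in the $u$-directions and $O(\delta)$ in the $y$-directions. Thus $\CN_\delta(E_x)=O(2^{mj}H_x)$. By Lemma \ref{lm:poly}, the number of pairs in $\mathcal Y$ with first entry $x$ is $\preceq2^{-m(r-j)}H_x$. Each ball is counted in $H_x$ for $O(2^{m(i-j)})$ values of $x$, and there are at most $2^h$ balls. Hence
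\[\#\mathcal Y\le C\lambda^{-C}\delta^{-\epsilon/4}\,2^{h-m(r-i)}\]
for a constant $C$ that does not depend on $\eta$. Take $\eta=\min\{1,\epsilon/(4C)\}$. By (K3), every element of $\mathcal Y$ has complexity at most
\begin{equation}\label{eq:short}
h-m(r-i)+\epsilon r/2+O(\log r).
\end{equation}

Finally, let $x\in3Q\cap2^{-i}\Z^m$. Let $T$ be the Taylor polynomial of $f$ of degree $q$ at $x$. On $Q$ we have $|f-T|=O(2^{-kj})=O(\delta)$, and $T=f$ in the polynomial case. Obtain $P$ from the polynomial $u\mapsto T(x+2^{1-j}u)$ by rounding each coefficient to $\delta\Z^d$. If $M$ is large enough, then $P\in\CP^m_q(M)$.

Each $x'\in Q$ has the form $x+2^{1-j}u$ with $u\in(-1,1)^m$. If $\kappa_r(x')\le h$, then $\gamma(x')$ lies within $O(\delta)$ of a rational point of complexity at most $h$, and so does $(x',P(u))$. Thus $(x',P(u))\in\mathcal B$ if $L$ is large enough. By \eqref{eq:hyp}, these $u$ have measure at least $2^{-\eta r-m}>\lambda$. Hence $(x,P(0))\in\mathcal Y$. This point lies within $O(\delta)$ of $\gamma(x)$, so \eqref{eq:short} and (K2) give \eqref{eq:remez} for large $r$.
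\end{proof}

The following lemma carries out the deletion argument described above. It is stated for $C^k$ functions so that we can use it again in section \ref{se:5}.

\begin{lemma}\label{lm:exact}
Let $f:\R^m\to\R^d$ be $C^k$, where $k\ge2$. Let $U$ be a dyadic cube, let $c\in\R$ and $0\le s<m$, and put
\[B_r=\{x\in U\mid\kappa_r(x)\le cr\}.\]
Assume the following.
\begin{enumerate}[(a)]
\item There is an $\eta>0$ such that, for all sufficiently large $r$, every dyadic cube $Q\subseteq U$ with $g(Q)\le r/k$ satisfies $|B_r\cap Q|\le2^{-\eta r}|Q|$.
\item For every dyadic cube $W\subseteq U$ and every $\epsilon>0$, there are infinitely many $R$ such that each dyadic cube $J\subseteq W$ of generation $\max\{g(W),\lceil sR/m\rceil\}$ contains a point where $\kappa_R\le(c+\epsilon)R$.
\end{enumerate}
Then $\Lambda=\{x\in\overline U\mid\dim(\gamma(x))=c\}$ is nonempty, and $\dimH\Lambda\ge s$.
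\end{lemma}
\begin{proof}
If $s=0$, let $B'_r=\varnothing$. If $s>0$, fix an oracle $A$ and a number $s'\in(0,s)$, and let
\[B'_r=\{x\in U\mid\K^A([x]_r)\le s'r\}.\]
For $r\ge g(U)$, both $B_r$ and $B'_r$ are unions of dyadic cubes of generation $r$, and $B'_r$ consists of at most $2^{s'r}$ of them. By (a) and the inequality $s'<m$, we can choose $r_0\ge g(U)$ so that
\[F=U\setminus\bigcup_{r\ge r_0}(B_r\cup B'_r)\]
has positive measure. Call a dyadic cube $W\subseteq U$ {\em alive} if $|W\cap F|>0$. An alive cube has alive subcubes of every later generation, and it is disjoint from $B_r\cup B'_r$ whenever $r_0\le r\le g(W)$.

\begin{claim}
Let $\epsilon>0$. If $W$ is alive and $g(W)$ is sufficiently large, then there exist an alive cube $W'\subseteq W$ and an $r\ge g(W)$ such that $\kappa_r\le(c+\epsilon)r$ throughout $W'$.
\end{claim}
\begin{proof}[Proof of Claim]
Take a large $R$ as in (b). We first find an alive cube $J\subseteq W$, of the generation named in (b), such that
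\begin{equation}\label{eq:clean}
\Big|J\cap\bigcup_{r\ge r_0}B'_r\Big|\le\tfrac12\,2^{-mR}.
\end{equation}
If $s=0$, take $J=W$. If $s>0$, there are at least $|W\cap F|\,2^{sR}$ alive candidates for $J$. Only $O(2^{s'R})$ of them meet a set $B'_r$ with $r_0\le r\le R$. The union of the $B'_r$ with $r>R$ has measure $O(2^{(s'-m)R})$, so it occupies measure more than $\frac122^{-mR}$ in only $O(2^{s'R})$ candidates. Since $s'<s$, a suitable $J$ exists when $R$ is large.

By (b), $J$ contains a dyadic cube $W_0$ of generation $R$ on which $\kappa_R\le(c+\epsilon)R$. If $W_0$ is alive, we are done. Otherwise, let $Q\subseteq J$ be the smallest alive dyadic cube containing $W_0$, and let $j=g(Q)$. The cube $Q'$ of generation $j+1$ that contains $W_0$ is not alive, and $|Q'|\ge2^{-mR}$. By \eqref{eq:clean}, the sets $B'_r$ cover at most half of $Q'$, so the sets $B_r$ cover at least half. Since $Q$ is alive, only indices $r>j$ contribute. Thus
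\[\sum_{r>j}|B_r\cap Q|\ge2^{-m-1}|Q|,\]
and so some $r>j$ satisfies
\[|B_r\cap Q|\ge2^{-m-1}r^{-2}|Q|.\]
If $g(W)$ is large, this density exceeds $2^{-\eta r}$, both for the $\eta$ of (a) and for the $\eta$ of Theorem \ref{th:remez}. Hence (a) forces $j>r/k$. Theorem \ref{th:remez}, with $h=cr$ and $i=r$, now gives $\kappa_r\le(c+\epsilon)r$ throughout $Q$. Take $W'=Q$.
\end{proof}

Repeated use of the claim gives alive cubes $W_1\supseteq W_2\supseteq\cdots$ and precisions $r_1,r_2,\dots$ such that $g(W_l)\to\infty$, $r_l\to\infty$, and $\kappa_{r_l}\le(c+1/l)r_l$ on $W_l$. Let $x$ be the common point of the closures of these cubes. By \eqref{eq:near}, $\dim(\gamma(x))\le c$.

On the other hand, $x$ is a limit of points of $F$. For each $r\ge r_0$, choose $x'\in F$ within $2^{-r}$ of $x$. Since $x'\notin B_r$, \eqref{eq:near} gives $\K_r(\gamma(x))\ge cr-O(\log r)$. Hence $x\in\Lambda$. If $s>0$, then $x'\notin B'_r$ and (K2) give $\K^A_r(x)\ge s'r-O(\log r)$, so $\dim^A(x)\ge s'$. Since $A$ and $s'$ were arbitrary, Theorem \ref{th:psp} gives $\dimH\Lambda\ge s$.
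\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For each dyadic cube $U$ of generation $0$, let $G_U(r)=\max_{x\in U}\kappa_r(x)$. Theorem \ref{th:remez}, with $Q=U$ and $h=G_U(r)$, shows that
\begin{equation}\label{eq:global}
\kappa_r(x)\le G_U(r)-m(r-i)+o(r),
\end{equation}
uniformly for $0\le i\le r$ and $x\in3U\cap2^{-i}\Z^m$. The case $i=r$ gives $G_{U'}(r)\le G_U(r)+o(r)$ for each neighbor $U'$ of $U$. Any two unit cubes are joined by a finite chain of neighbors, so
\[D=\liminf_{r\to\infty}\frac{G_U(r)}{r}\]
does not depend on $U$. The case $i=0$ gives $D\ge m$, and (K2) gives $D\le n$. Part 1 follows from \eqref{eq:near}.

Let $c<D$, and put $\epsilon=(D-c)/2$. For all large $r$ we have $G_U(r)>(c+\epsilon)r$. Theorem \ref{th:remez} therefore provides an $\eta>0$ such that, for all large $r$,
\begin{equation}\label{eq:sparse}
|\{x\in U\mid\kappa_r(x)\le cr\}|<2^{-\eta r}.
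\end{equation}
By the Borel--Cantelli lemma, $\dim(\gamma(x))\ge c$ for almost all $x\in U$. This proves part 2, and with it the case $s=m$ of part 3.

Now let $0\le s<m$ and $c=D-m+s$. Let $U_0$ be a dyadic cube whose closure lies in the given open set, and let $U$ be the unit dyadic cube containing $U_0$. We check the hypotheses of Lemma \ref{lm:exact} for $U_0$.

Take $\eta$ from \eqref{eq:sparse}, and take an integer $k\ge\max\{2,2m/\eta\}$. A cube $Q$ with $g(Q)\le r/k$ has $|Q|\ge2^{-\eta r/2}$. Hence \eqref{eq:sparse} gives (a), with $\eta/2$ in place of $\eta$.

For (b), fix $W\subseteq U_0$ and $\epsilon>0$. There are infinitely many $R$ with $G_U(R)\le(D+\epsilon/2)R$. Put $i=\max\{g(W),\lceil sR/m\rceil\}$, so that $mi\le sR+O(1)$, and $i\le R$ for large $R$. By \eqref{eq:global}, the corner $x$ of each dyadic cube of generation $i$ in $W$ satisfies
\[\kappa_R(x)\le(D+\epsilon/2)R-mR+sR+o(R)\le(c+\epsilon)R\]
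when $R$ is large. Thus (b) holds, and Lemma \ref{lm:exact} gives part 3.
\end{proof}

\section{Flats with Prescribed Spectra}\label{se:4}

This section shows that the part of the spectrum below $D-m$ can be any analytic set. For analytic sets we refer to \cite{Kec95}.

\begin{construction}\label{con:flat}
Let $D\in[m,n]$, and let $S$ be an analytic set with $[D-m,D]\subseteq S\subseteq[0,D]$. Put $\sigma=D-m$, so that $0\le\sigma\le d$.
\begin{enumerate}[(1)]
\item The set $S\cap[0,\sigma]$ is analytic and contains $\sigma$. Fix a continuous map $\phi$ from $\N^\N$ onto it. List the finite sequences of natural numbers as $\tau_2,\tau_4,\tau_6,\dots$, so that each comes after its proper prefixes. Define
\[c_l=\begin{cases}\phi(\tau_l000\cdots)&\text{if $l$ is even,}\\ \sigma&\text{if $l$ is odd.}\end{cases}\]

\item Let $R_l=4^{l^2}$ for $l\ge0$. If $l$ is odd or $l=2$, put $x_l=0\in\R^m$ and $\rho_l=0$. If $l>2$ is even, let $\tau_{l'}$ be $\tau_l$ with its last entry removed, and put
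\[x_l=x_{l'}+2^{-R_{l'}-l}(1,0,\dots,0),\qquad\rho_l=R_{l'}+l+2.\]
For even $l$, let $I_l$ be the closed ball with center $x_l$ and radius $2^{-\rho_l}$.

\item For $l\ge1$, let
\[t_l=R_{l-1}+\lceil(R_l-R_{l-1})c_l/d\rceil.\]
Choose each entry of a vector $w_l\in\R^d$ uniformly from $2^{-t_l}\Z\cap[0,2^{-R_{l-1}})$. For even $l$, choose each entry of a $d\times m$ matrix $V_l$ uniformly from $2^{-R_l}\Z\cap[0,2^{-R_{l-1}})$. For odd $l$, let $V_l=0$. All these choices are independent.

\item Define
\[f_l(x)=V_l(x-x_l)+w_l,\qquad f=\sum_{l\ge1}f_l.\]
\end{enumerate}
\end{construction}

The function $f$ is affine, and its coefficients are bounded independently of the random choices. Stage $l$ determines its digits between positions $R_{l-1}$ and $R_l$. An odd stage shifts the whole flat by a vector carrying about $\sigma R_l$ random bits, which keeps all dimensions at most $D$. An even stage makes the flat pass close to a point of complexity about $c_lR_l$ above $x_l$. It also tilts the flat at random about that point, so that points far from $x_l$ are not made simple.

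The following facts are immediate from step (2). We have $x_l\in2^{-\rho_l}\Z^m$, $\rho_l\le R_{l-1}$, and $\rho_l=o(R_{l-1})$. If $\tau_l$ extends $\tau_{l'}$ by one entry, then
\begin{equation}\label{eq:nested}
I_l\subseteq\{x\mid|x-x_{l'}|\le2^{-R_{l'}}\}\subseteq I_{l'}.
\end{equation}
Distinct one-entry extensions of the same sequence have disjoint balls, because their indices differ by at least $2$. Hence incomparable sequences have disjoint balls.

\begin{theorem}\label{th:classify}
Let $1\le m<n$. For a set $S\subseteq\R$, the following are equivalent.
\begin{enumerate}
\item $S$ is the spectrum of an $m$-flat in $\R^n$.
\item $S$ is the spectrum of the graph of a polynomial map $\R^m\to\R^{n-m}$.
\item $S$ is analytic, and $[D-m,D]\subseteq S\subseteq[0,D]$ for some $D\in[m,n]$.
\end{enumerate}
\end{theorem}

The next two lemmas concern the function $f$ of Construction \ref{con:flat}.

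\begin{lemma}\label{lm:upper}
Every $x\in\R^m$ satisfies $\dim(\gamma(x))\le D$. Moreover, if $l$ is even and $|x-x_l|\le2^{-R_l}$, then $\K_{R_l}(\gamma(x))\le c_lR_l+o(R_l)$.
\end{lemma}
\begin{proof}
The coefficients of $\sum_{i<l}f_i$ are bounded and lie in $2^{-2R_{l-1}}\Z$, so they can be described with $O(R_{l-1})=o(R_l)$ bits. The vector $w_l$ can be described with $dt_l+O(\log R_l)\le c_lR_l+o(R_l)$ bits. On a bounded set, $\sum_{i>l}f_i=O(2^{-R_l})$.

If $l$ is odd, these data and $[x]_{R_l}$ determine $\gamma(x)$ to within $O(2^{-R_l})$. Hence $\K_{R_l}(\gamma(x))\le(\sigma+m)R_l+o(R_l)$, which proves the first assertion. If $l$ is even and $|x-x_l|\le2^{-R_l}$, then $f_l(x)=w_l+O(2^{-R_l})$. In this case we may use $x_l$, which has $o(R_l)$ bits, in place of $[x]_{R_l}$.
\end{proof}

For $x\in\R^m$, define $\alpha_l(x)=c_l$ if $l$ is even and $x\in I_l$, and $\alpha_l(x)=\sigma$ otherwise.

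\begin{lemma}\label{lm:lower}
With probability $1$, every $x\in\R^m$ satisfies
\[\dim(\gamma(x))\ge\liminf_{l\to\infty}\alpha_l(x).\]
\end{lemma}
\begin{proof}
Fix $L\ge1$. We first show that, for $R_{l-1}\le r\le R_l$, $u\in\R^m$, and $y\in\R^d$,
\begin{equation}\label{eq:ball}
\Pr\big[\,|f_l(u)-y|\le L2^{-r}\big]=O\big(2^{d\rho_l-\alpha_l(u)(r-R_{l-1})}\big).
\end{equation}
Suppose that $l$ is odd or $u\in I_l$, so that $\alpha_l(u)=c_l$. Condition on $V_l$. The event confines each entry of $w_l$ to an interval of length $2L2^{-r}$, so its probability is $O(2^{-d(\min\{r,t_l\}-R_{l-1})})$. This suffices, since
\[d(\min\{r,t_l\}-R_{l-1})\ge c_l(r-R_{l-1}).\]
In the remaining case, some coordinate of $u-x_l$ has absolute value at least $2^{-\rho_l}/\sqrt m$. Condition on everything except the corresponding column of $V_l$. The event confines each of the $d$ entries of this column to an interval of length $O(2^{\rho_l-r})$, so its probability is $O(2^{d\rho_l-d(r-R_{l-1})})$. Since $\sigma\le d$, this proves \eqref{eq:ball}.

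Now let $R_{l-1}<r\le R_l$ with $l\ge2$, and put $\beta_r(u)=\min\{\alpha_{l-1}(u),\alpha_l(u)\}$. Restrict $u$ to a fixed bounded set. We claim that, uniformly in $u$ and $y$,
\begin{equation}\label{eq:two}
\Pr\big[\,|f(u)-y|\le L2^{-r}\big]\le2^{-\beta_r(u)r+o(r)}.
\end{equation}
Condition on all stages except $l-1$ and $l$. Since $f_l(u)=O(2^{-R_{l-1}})$, the event confines $f_{l-1}(u)$ to a fixed ball of radius $O(2^{-R_{l-1}})$. Given $f_{l-1}$, it confines $f_l(u)$ to a ball of radius $L2^{-r}$. Apply \eqref{eq:ball} to each stage and multiply. The quantities $R_{l-2}$, $\rho_{l-1}$, and $\rho_l$ are all $o(r)$, so \eqref{eq:two} follows.

Fix $\epsilon>0$ and $N\in\N$. For a rational point $p=(p',p'')\in\Q^m\times\Q^d$ with $|p'|\le N$, let $\beta_r^*(p)$ be the largest value of $\beta_r(u)$ with $|u-p'|<2^{-r}$, and fix a $u$ attaining it. If $\Gamma_f$ passes within $2^{-r}$ of $p$, then $|f(u)-p''|=O(2^{-r})$. By \eqref{eq:two}, this has probability at most $2^{-\beta_r^*(p)r+o(r)}$. Therefore the probability that $\Gamma_f$ passes within $2^{-r}$ of some such $p$ with $\K(p)\le(\beta^*_r(p)-\epsilon)r$ is at most
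\[\sum_p2^{-\K(p)-\epsilon r+o(r)}\le2^{-\epsilon r+o(r)},\]
by (K1). By the Borel--Cantelli lemma, with probability $1$ this happens for only finitely many $r$. In that event, every $x$ with $|x|\le N-1$ satisfies $\K_r(\gamma(x))>(\beta_r(x)-\epsilon)r$ for all large $r$. Intersecting these events over all $N$ and all rational $\epsilon>0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:classify}]
Condition 1 implies condition 2. Condition 2 implies condition 3 by Theorem \ref{th:main}, since the image of a closed set under a Borel function is analytic.

Assume condition 3, and fix an outcome $f$ of Construction \ref{con:flat} for which the conclusion of Lemma \ref{lm:lower} holds. Suppose that $x$ lies in infinitely many of the balls $I_l$. Since the balls are nested or disjoint, the corresponding sequences $\tau_l$ are exactly the prefixes of a single $\xi\in\N^\N$. Along these indices, $c_l\to\phi(\xi)\le\sigma$, and \eqref{eq:nested} gives $|x-x_l|\le2^{-R_l}$. Lemmas \ref{lm:upper} and \ref{lm:lower} show that $\dim(\gamma(x))=\phi(\xi)$. Every $\xi$ arises in this way, because nested closed balls have a common point. Hence the dimensions of these points form exactly the set $S\cap[0,\sigma]$.

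If $x$ lies in only finitely many of the balls, the same lemmas give $\sigma\le\dim(\gamma(x))\le D$. Thus
\[S\cap[0,\sigma]\subseteq\spec(\Gamma_f)\subseteq S.\]

Let $D'$ be the number that Theorem \ref{th:main} assigns to $f$. Then $D'\le D$. By part 3 of that theorem, there is an $x$ outside $I_2$, and hence outside every $I_l$, with $\dim(\gamma(x))=D'-m$. Therefore $D'-m\ge\sigma$, and so $D'=D$. Theorem \ref{th:main} now gives $[\sigma,D]\subseteq\spec(\Gamma_f)$, whence $\spec(\Gamma_f)=S$.
\end{proof}

\section{Spectra of Smooth Curves and Surfaces}\label{se:5}

A smooth manifold may be computable in one region and random in another, so it need not have a single typical dimension. We instead work upward from the lowest complexity that occurs in a small region.

\begin{theorem}\label{th:smooth}
Let $\Gamma$ be a nonempty $m$-dimensional $C^k$ submanifold of $\R^n$, where $1\le m<n$ and $k\ge2$. Then $\spec(\Gamma)$ contains an open interval of length $m(1-1/k)$. If $\Gamma$ is $C^\infty$, then $\spec(\Gamma)$ contains an open interval of length $m$.
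\end{theorem}
\begin{proof}
After permuting coordinates and using a cutoff function, we may assume that $\Gamma\supseteq\gamma(\overline U)$, where $U$ is a dyadic cube and $f:\R^m\to\R^d$ is as smooth as $\Gamma$. For each dyadic cube $V\subseteq U$, define
\[a(V)=\liminf_{r\to\infty}\frac1r\min_{x\in V}\kappa_r(x),\qquad
a^+(V)=\sup_{W\subseteq V}a(W),\]
where $W$ ranges over dyadic cubes. Both numbers lie in $[0,n]$. As $V$ shrinks, $a(V)$ cannot decrease and $a^+(V)$ cannot increase.

Put $\ell=m(1-1/k)$. We first show that
\begin{equation}\label{eq:window}
a^+(V)\le c<a(V)+\ell\implies c\in\spec(\Gamma).
\end{equation}
We apply Lemma \ref{lm:exact} to $V$, with $s=0$. Hypothesis (b) holds because $a(W)\le c$ for every dyadic cube $W\subseteq V$.

For (a), choose $\epsilon>0$ with $c-\ell+2\epsilon<a(V)$, and take $\eta$ from Theorem \ref{th:remez}. Let $r$ be large, and put $j=\lceil r/k\rceil$. Suppose that a dyadic cube $Q\subseteq V$ of generation $j$ satisfies $|B_r\cap Q|\ge2^{-\eta r}|Q|$. By Theorem \ref{th:remez} with $i=j$, its corner $x$ satisfies
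\[\kappa_r(x)\le cr-m(r-j)+\epsilon r\le(c-\ell+\epsilon)r+m.\]
For large $r$, this contradicts the definition of $a(V)$. Hence $|B_r\cap Q|<2^{-\eta r}|Q|$ for all cubes $Q\subseteq V$ of generation $j$. Every cube of generation at most $r/k$ is a disjoint union of such cubes, so (a) holds. This proves \eqref{eq:window}.

Choose dyadic cubes $U=V_1\supseteq V_2\supseteq\cdots$ with $a(V_{l+1})\ge a^+(V_l)-1/l$. Then
\[a(V_{l+1})\le a^+(V_{l+1})\le a^+(V_l)\le a(V_{l+1})+1/l,\]
so the monotone sequences $a(V_l)$ and $a^+(V_l)$ have a common limit $a$. By \eqref{eq:window}, $(a,a+\ell)\subseteq\spec(\Gamma)$. The number $a$ does not depend on $k$. If $\Gamma$ is $C^\infty$, we may therefore let $k\to\infty$ and obtain $(a,a+m)\subseteq\spec(\Gamma)$.
\end{proof}

\section{Conclusion}\label{se:6}

Theorem \ref{th:classify} describes the spectra of lines and flats completely. An ingredient of Kakeya type appears to be necessary for this description. Indeed, our proofs hold relative to every oracle. By Theorem \ref{th:psp}, parts 1 and 2 of Theorem \ref{th:main} then imply that extending a family of segments to full lines does not increase the Hausdorff dimension of their union. This is a conjecture of Keleti \cite{Kel16}, who showed that it implies that Besicovitch sets have full upper Minkowski dimension.

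For curves of finite smoothness, Theorem \ref{th:smooth} loses a $1/k$ fraction of the interval. The loss arises because, at precision $r$, a $C^k$ curve need only resemble a polynomial on arcs of length $2^{-r/k}$. We do not know whether it can be avoided.

\medskip
\noindent{\bf Question.} For each $k\ge2$, is there a regular $C^k$ curve whose dimension spectrum contains no interval of length greater than $1-1/k$?

\begin{thebibliography}{99}

\bibitem{BFK26} J. Bell, E. Fleissner-Kates, and T. Keleti. Typical Kakeya-type sets and their typical code sets. arXiv:2610.37419, 2026.

\bibitem{Cor77} A. C\'ordoba. The Kakeya maximal function and the spherical summation multipliers. {\em Amer. J. Math.}, 99:1--22, 1977.

\bibitem{GLM06} X. Gu, J. H. Lutz, and E. Mayordomo. Points on computable curves. In {\em Proceedings of FOCS}, 2006. arXiv:cs/0512042.

\bibitem{GLM11} X. Gu, J. H. Lutz, and E. Mayordomo. Curves that must be retraced. {\em Inform. and Comput.}, 209, 2011. arXiv:0802.4312.

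\bibitem{Kec95} A. S. Kechris. {\em Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Kel16} T. Keleti. Are lines much bigger than line segments? {\em Proc. Amer. Math. Soc.}, 144, 2016.

\bibitem{KN26} P. Koul and S. Nandakumar. On the constructive dimension spectrum of polynomials. In {\em Proceedings of ICALP}, 2026. arXiv:2605.13868.

\bibitem{Kul26} N. Kulkarni. A Kakeya estimate for sticky sets using a planebrush. arXiv:2611.41538, 2026.

\bibitem{LV08} M. Li and P. Vit\'anyi. {\em An Introduction to Kolmogorov Complexity and Its Applications}. Springer, third edition, 2008.

\bibitem{Lutz03} J. H. Lutz. The dimensions of individual strings and sequences. {\em Inform. and Comput.}, 187:49--79, 2003.

\bibitem{LL18} J. H. Lutz and N. Lutz. Algorithmic information, plane Kakeya sets, and conditional dimension. {\em ACM Trans. Comput. Theory}, 10, 2018.

\bibitem{LM08} J. H. Lutz and E. Mayordomo. Dimensions of points in self-similar fractals. {\em SIAM J. Comput.}, 38:1080--1112, 2008.

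\bibitem{LM21} J. H. Lutz and E. Mayordomo. Algorithmic fractal dimensions in geometric measure theory. In {\em Handbook of Computability and Complexity in Analysis}. Springer, 2021. arXiv:2007.14346.

\bibitem{LS20} N. Lutz and D. M. Stull. Bounding the dimension of points on a line. {\em Inform. and Comput.}, 275:104601, 2020.

\bibitem{LS22} N. Lutz and D. M. Stull. Dimension spectra of lines. {\em Computability}, 11, 2022.

\bibitem{May02} E. Mayordomo. A Kolmogorov complexity characterization of constructive Hausdorff dimension. {\em Inform. Process. Lett.}, 84:1--3, 2002.

\bibitem{McN13} T. H. McNicholl. The power of backtracking and the confinement of length. {\em Proc. Amer. Math. Soc.}, 141, 2013. arXiv:1106.3310.

\bibitem{Nad26} A. Nadjimzadah. Lifting curved Kakeya sets to linear Kakeya sets. arXiv:2609.06299, 2026.

\bibitem{OAI26} OpenAI. Manuscript proving Sogge's local smoothing conjecture for the Euclidean wave equation in all dimensions, 2026. Cited as described in \cite{BFK26,Kul26}.

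\bibitem{RZ09} R. Rettinger and X. Zheng. Points on computable curves of computable lengths. In {\em Proceedings of MFCS}, 2009.

\bibitem{Stull22} D. M. Stull. The dimension spectrum conjecture for planar lines. In {\em Proceedings of ICALP}, 2022. arXiv:2102.00134.

\bibitem{Tao99} T. Tao. The Bochner--Riesz conjecture implies the restriction conjecture. {\em Duke Math. J.}, 96:363--375, 1999.

\bibitem{Tur11} D. Turetsky. Connectedness properties of dimension level sets. {\em Theoret. Comput. Sci.}, 412, 2011.

\bibitem{WZ25} H. Wang and J. Zahl. Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions. arXiv:2502.17655, 2025.

\end{thebibliography}

\end{document}
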